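\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[Bochner's inequality modulo $p$]
{Bochner's inequality modulo $p$ for manifolds with almost nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C20, 53C23, 57S17, 20D15}

\maketitle

\begin{abstract}
We prove that if $M$ is a closed connected Riemannian manifold of dimension $n\geq 2$
with $\Ric\cdot\diam^2\geq-(2n+2)^{-4}$, then $\dim H_1(M;\FF_p)\leq n$ for every prime
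$p\geq(n+1)\log(10n+10)$. The bound $n$ is attained by flat tori. The same inequality
follows from the Margulis lemma of Kapovitch and Wilking for primes beyond a constant
which their proof does not determine, and which is at least exponential in $n$.
We also prove, with polynomial thresholds, the sharp bound $p^n$ for the order of a finite
quotient of $\pi_1(M)$ of exponent $p$, and similar results for finite $p$-groups of
isometries in nonnegative Ricci curvature.
\end{abstract}

\section{Introduction}

\subsection{}
This paper is about the torsion in the first homology of closed manifolds whose Ricci
curvature is almost nonnegative, and about the finite $p$-groups which act on them.
The main theorem is the following.

\begin{theorem}
\label{thm:main}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq 2$ such that
$\Ric\cdot\diam(M)^2\geq-(2n+2)^{-4}$. Then
$$\dim H_1(M;\FF_p)\leq n\qquad\text{for every prime }p\geq(n+1)\log(10n+10).$$
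More generally, if $q\geq(n+1)\log(10n+10)$ is a power of any prime, then $\pi_1(M)$ has
no quotient isomorphic to $(\ZZ/q)^{n+1}$.
\end{theorem}

The model for this statement is a classical result in characteristic zero \cite{Bo}.

\begin{theorem}[Bochner]
\label{thm:Bochner}
A closed connected Riemannian $n$-manifold $M$ with $\Ric\geq 0$ satisfies
$\dim H_1(M;\RR)\leq n$.
\end{theorem}

Gromov \cite{G3} and Gallot \cite{Ga} extended Bochner's inequality to manifolds with
almost nonnegative Ricci curvature. Their arguments, like Bochner's, say nothing about torsion.
In \cite{G2} Gromov suggested that the torus is topologically the largest manifold with
nonnegative sectional curvature. In degree one this predicts that
$\dim H_1(M;\FF)\leq n$ for every field $\FF$. His short basis argument \cite{G1} gives,
for such manifolds, a bound which is exponential in $n$.

The closest earlier result is due to Kapovitch and Wilking \cite{KW}, and builds on the work
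of Fukaya and Yamaguchi \cite{FY} on sectional curvature. They proved that there are constants
$\varepsilon(n)>0$ and $C(n)$ such that, if $M$ is closed and
$\Ric\cdot\diam(M)^2\geq-\varepsilon(n)$, then $\pi_1(M)$ has a nilpotent subgroup of index
at most $C(n)$ with a nilpotent basis of length at most $n$. If $p>C(n)$ this subgroup maps
onto $H_1(M;\FF_p)$, so $\dim H_1(M;\FF_p)\leq n$. The proof in \cite{KW} is by
contradiction, through Gromov--Hausdorff limits, and it leaves open the problem of saying for
which primes and which curvature bounds the inequality holds.
Theorem \ref{thm:main} answers this with a threshold which is almost linear in $n$ and a
curvature bound which is polynomial in $1/n$.

No estimate of $C(n)$ could give a threshold of this size. The nilpotent subgroups of the
binary icosahedral group have index at least $12$, so products of Poincar\'e spheres show that
$C(n)\geq 12^{[n/3]}$.

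We do not prove Gromov's prediction in full: for primes below the threshold in
Theorem \ref{thm:main} we obtain only a linear bound, given in (1) of
Theorem \ref{thm:isometries}. Nor do we study the case of equality. The second part of
Theorem \ref{thm:main} does restrict the torsion at small primes, and it has this consequence.

\begin{corollary}
\label{cor:homology}
Let $M$ be as in Theorem \ref{thm:main}, and let $m$ be the least common multiple of the
positive integers smaller than $(n+1)\log(10n+10)$. Then the group $m\cdot H_1(M;\ZZ)$ can be
generated by $n$ elements.
\end{corollary}

The method is not limited to abelian quotients of the fundamental group.

\begin{theorem}
\label{thm:exponent}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq 2$ such that
$\Ric\cdot\diam(M)^2\geq-n^{-2}(2n+2)^{-4}$, and let $p\geq n(n+1)\log(10n+10)$ be a prime.
Then every finite quotient of $\pi_1(M)$ of exponent $p$ has order at most $p^n$.
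\end{theorem}

Flat tori again give equality. When the Ricci curvature is nonnegative we can also treat
actions which are not free.

\begin{theorem}
\label{thm:isometries}
Let $X$ be a closed connected Riemannian manifold of dimension $n\geq 2$ with $\Ric\geq 0$,
and let $G$ be a finite $p$-group acting effectively and isometrically on $X$. Let $d(G)$ be
the minimal number of generators of $G$.
\begin{enumerate}
\item For every prime $p$ we have
$$d(G)\leq n\left(1-\frac{1+\log(2p)}{p\log 4}\right)^{-1}.$$
\item If $p\geq(n+1)\log(10n+10)$ then $d(G)\leq n$.
\item If $p\geq n(n+1)\log(10n+10)$ then $[G:G^p]\leq p^n$.
\end{enumerate}
\end{theorem}

Applied to the covering associated with $\pi_1(M)\to H_1(M;\FF_p)$, statement (1) gives
$\dim H_1(M;\FF_p)\leq n(1+O(p^{-1}\log p))$ whenever $\Ric\geq 0$, uniformly in $n$.
Bounds on the rank of elementary abelian groups acting on a manifold go back to Mann and Su
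\cite{MS}. Their bound involves the Betti numbers, which are not controlled by a lower bound on
the Ricci curvature \cite{SY}. For simply connected manifolds with positive sectional
curvature, Fang and Rong \cite{FR} found the optimal bound on the rank when $p$ is large
compared with $n$.

Some restriction on $p$ is needed in (2), since $(\ZZ/2)^{n+1}$ acts effectively on the round
sphere $S^n$. In (3) the threshold has to grow at least linearly with $n$. Indeed, let $\zeta$
be a primitive $p$-th root of unity. Multiplication by $\zeta$ and the translations by
$p$-torsion points generate a group of exponent $p$ and order $p^p$, which acts isometrically on
the torus $(\ZZ[\zeta]\otimes\RR)/\ZZ[\zeta]$ of dimension $p-1$ with a suitable flat metric.
Taking products with circles, we see that the conclusion of (3) fails whenever $p\leq n+1$.

All these results come from one inequality. For a finite $p$-group $G$, let
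$J\subset\FF_p[G]$ be the augmentation ideal, and define the Jennings polynomial of $G$ by
$$H_G(z)=\sum_{k\geq 0}h_kz^k,\qquad h_k=\dim J^k/J^{k+1}.$$

\begin{theorem}
\label{thm:doubling}
If $X$ and $G$ are as in Theorem \ref{thm:isometries}, then
$$H_G(z)\leq 2^nH_G(z^2)\qquad\text{for all }0<z<1.$$
\end{theorem}

The proof uses no limit spaces and no splitting theorem. Its geometric input is Bishop's
comparison along a geodesic, used as in the segment inequality of Cheeger and Colding \cite{CC}.
Its algebraic input is the filtration of $\FF_p[G]$ by the powers of $J$. The use of this
filtration to control products of group elements originates in Olson's theorem on zero-sum
sequences \cite{O}, and the dimension count is related to Petrov's group ring version \cite{Pt}
of the polynomial method of Croot, Lev and Pach \cite{CLP}. We combine the two by attaching to
each pair of points an integer which is superadditive along minimizing geodesics and whose
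distribution does not depend on the metric.

\subsection{Conventions, notation, and contents}
Manifolds are smooth and have no boundary. We write $|xy|$ for the Riemannian distance between
$x$ and $y$, and integrals are taken with respect to the Riemannian volume. An inequality
$\Ric\cdot D^2\geq-\eta$ means that $\Ric(v,v)\geq-\eta/D^2$ for all unit vectors $v$.
Logarithms are natural. If $G$ is a $p$-group, $G^p$ is the subgroup generated by the $p$-th
powers, and $G$ has exponent $p$ if $G^p=\{1\}$. For $S\subseteq G$, $\Span S$ is the
linear span of $S$ in $\FF_p[G]$. We set $J^0=\FF_p[G]$ and
$$P_q(z)=1+z+\dots+z^{q-1}.$$

Section \ref{s:preliminaries} collects three elementary facts, two geometric and one algebraic.
In Section \ref{s:nonnegative} we define the depth of a pair of points and prove
Theorems \ref{thm:doubling} and \ref{thm:isometries}. Section \ref{s:main} adapts the argument
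to negative lower bounds on the curvature, and contains the proofs of Theorems \ref{thm:main} and
\ref{thm:exponent} and of Corollary \ref{cor:homology}. The properties of Jennings polynomials
needed in these two sections are proved in Section \ref{s:Jennings}.

\section{Preliminaries}
\label{s:preliminaries}

\subsection{Midpoints and volume}
Let $X$ be a closed connected Riemannian manifold of dimension $n\geq 2$. The pairs $(x,y)$ such
that $y\neq x$ and $y$ is not in the cut locus of $x$ form an open symmetric subset of
$X\times X$, all of whose slices have full measure. For such a pair there is a unique minimizing
geodesic from $x$ to $y$. We denote its midpoint by $m(x,y)=m(y,x)$; it depends continuously on
$(x,y)$.

\begin{lemma}
\label{lemma:midpoints}
Suppose that $\Ric\geq-(n-1)\kappa^2$, where $\kappa\geq 0$. For every $x\in X$ and every Borel
function $\phi\colon X\to[0,\infty)$,
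$$\int_X\frac{\phi(m(x,y))}{\cosh^{n-1}(\kappa|xy|/2)}\,dy\leq 2^n\int_X\phi(y)\,dy.$$
\end{lemma}
\begin{proof}
In polar coordinates at $x$ the volume element is $A(t,v)\,dt\,dv$, where $v$ is a unit vector
and $0<t<c(v)$, the distance to the cut point. By Bishop's comparison theorem
(see \cite[Chapter 7]{Pe}) the function $A(t,v)/\sinh^{n-1}(\kappa t)$, or $A(t,v)/t^{n-1}$ if
$\kappa=0$, is nonincreasing in $t$. Hence
$$A(t,v)\leq\bigl(2\cosh(\kappa t/2)\bigr)^{n-1}A(t/2,v).$$
The left hand side in the statement is therefore at most
$$2^{n-1}\int\!\!\int_0^{c(v)}\phi(\exp_x(tv/2))A(t/2,v)\,dt\,dv
=2^n\int\!\!\int_0^{c(v)/2}\phi(\exp_x(tv))A(t,v)\,dt\,dv,$$
which is at most $2^n\int_X\phi$.
\end{proof}

\subsection{Generic pairs}
Let a finite group $G$ act effectively and isometrically on $X$. We call a pair $(x,y)$ generic
if the $|G|$ numbers $|x\,gy|$, $g\in G$, are pairwise distinct.

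\begin{lemma}
\label{lemma:generic}
Almost every pair is generic.
\end{lemma}
\begin{proof}
The fixed point set of a nontrivial isometry has measure zero, so almost every $x$ has trivial
stabilizer. Fix such an $x$ and two elements $g\neq h$. The points $x'=g^{-1}x$ and
$x''=h^{-1}x$ are distinct, and $|x\,gy|=|x\,hy|$ if and only if the function
$u(y)=|x'y|-|x''y|$ vanishes at $y$. This function is smooth outside a closed set of measure
zero, formed by $x'$, $x''$ and their cut loci. If $u$ and $\nabla u$ both vanished at a point $y$
outside that set, the minimizing geodesics from $y$ to $x'$ and to $x''$ would have the same
length and the same initial velocity, which is impossible. So the zero set of $u$ is contained
in the union of a null set and a smooth hypersurface. Fubini's theorem finishes the proof.
\end{proof}

\subsection{Orderings of a $p$-group}
Let $G$ be a finite $p$-group. The ideal $J$ is nilpotent. Given an ordering $g_1,\dots,g_N$ of
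the elements of $G$, let $V_i=\Span\{g_1,\dots,g_i\}$, with $V_0=0$. The depth of $g_i$ is the
largest $k\geq 0$ such that $g_i\in V_{i-1}+J^k$. It is finite because $g_i\notin V_{i-1}$.

\begin{lemma}
\label{lemma:orderings}
For any ordering of $G$ and any $k\geq 0$, exactly $h_k$ elements have depth $k$.
\end{lemma}
\begin{proof}
The difference $\dim(V_i\cap J^k)-\dim(V_{i-1}\cap J^k)$ equals $1$ if $g_i\in V_{i-1}+J^k$, and
equals $0$ otherwise. Summing over $i$, we find that $\dim J^k$ elements have depth at least $k$.
\end{proof}

\section{Nonnegative Ricci curvature: proof of Theorems \ref{thm:doubling} and
\ref{thm:isometries}}
\label{s:nonnegative}

\subsection{The depth of a pair of points}
\label{ss:depth}
Let a finite $p$-group $G$ act effectively and isometrically on a closed connected Riemannian
manifold $X$. No assumption on the curvature is made in this subsection. For $x,y\in X$ let
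$$S(x,y)=\{g\in G\mid |x\,gy|<|xy|\},$$
and define the depth of $(x,y)$ to be
$$\delta(x,y)=\max\{k\geq 0\mid 1\in\Span S(x,y)+J^k\}.$$
The maximum exists because $1\notin S(x,y)$ and $J$ is nilpotent. Thus $\delta(x,y)\geq k$ if
and only if $J^k$ contains an element of the form $1+\sum_{g\in S(x,y)}a_gg$. The function
$\delta$ takes finitely many values, and it is Borel because it depends only on the set $S(x,y)$.

\begin{lemma}
\label{lemma:superadditive}
If $|xy|=|xw|+|wy|$, then $\delta(x,y)\geq\delta(x,w)+\delta(w,y)$.
\end{lemma}
\begin{proof}
Let $g\in S(x,w)\cup\{1\}$ and $h\in S(w,y)\cup\{1\}$, and assume that they are not both equal
to $1$. Since $g$ is an isometry,
$$|x\,ghy|\leq|x\,gw|+|gw\,ghy|=|x\,gw|+|w\,hy|<|xw|+|wy|=|xy|.$$
So $gh\in S(x,y)$. Now choose
$$f_1=1+\sum_{g\in S(x,w)}a_gg\in J^{\delta(x,w)},\qquad
f_2=1+\sum_{h\in S(w,y)}b_hh\in J^{\delta(w,y)}.$$
The product $f_1f_2$ belongs to $J^{\delta(x,w)+\delta(w,y)}$, and by the previous computation
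$f_1f_2-1\in\Span S(x,y)$.
\end{proof}

\begin{lemma}
\label{lemma:distribution}
For any function $\psi$ on the nonnegative integers,
$$\int_X\int_X\psi(\delta(x,y))\,dx\,dy=\frac{\vol(X)^2}{|G|}\sum_kh_k\psi(k).$$
\end{lemma}
\begin{proof}
Let $(x,y)$ be generic, and order $G$ so that $|x\,g_1y|<\dots<|x\,g_Ny|$. Then
$$S(x,g_iy)\,g_i=\{g_1,\dots,g_{i-1}\}.$$
Right multiplication by $g_i$ preserves each $J^k$, so $\delta(x,g_iy)$ is the depth of $g_i$
for this ordering. Lemma \ref{lemma:orderings} gives
$$\sum_{g\in G}\psi(\delta(x,gy))=\sum_kh_k\psi(k).$$
By Lemma \ref{lemma:generic} this holds almost everywhere on $X\times X$. Integrate it, noting
that the $|G|$ terms on the left have the same integral because $G$ preserves the volume.
\end{proof}

\subsection{Proof of Theorem \ref{thm:doubling}}
Fix $0<z<1$. For almost every $(x,y)$ the midpoint $m=m(x,y)$ is defined, and
Lemma \ref{lemma:superadditive} gives
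\begin{equation}
\label{eq:halves}
z^{\delta(x,y)}\leq z^{\delta(x,m)}z^{\delta(m,y)}
\leq\tfrac12z^{2\delta(x,m)}+\tfrac12z^{2\delta(m,y)}.
\end{equation}
We integrate over $X\times X$ and use Lemma \ref{lemma:midpoints} with $\kappa=0$. For the first
term on the right we fix $x$ and take $\phi=z^{2\delta(x,\cdot)}$. For the second we fix $y$ and
take $\phi=z^{2\delta(\cdot,y)}$. The result is
$$\int_X\int_Xz^{\delta(x,y)}\,dx\,dy\leq 2^n\int_X\int_Xz^{2\delta(x,y)}\,dx\,dy.$$
By Lemma \ref{lemma:distribution} this says that $H_G(z)\leq 2^nH_G(z^2)$.

\subsection{Proof of Theorem \ref{thm:isometries}}
Theorem \ref{thm:doubling} and Lemma \ref{lemma:quotients} imply that every quotient $Q$ of $G$
satisfies
\begin{equation}
\label{eq:quotient}
\log\frac{H_Q(z)}{H_Q(z^2)}\leq n\log 2\qquad\text{for all }0<z<1.
\end{equation}
The Frattini quotient of $G$ is $(\ZZ/p)^{d(G)}$, whose Jennings polynomial is $P_p(z)^{d(G)}$ by
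Lemma \ref{lemma:examples}. Take $z=e^{-s}$ with $s=\log(2p)/p$. Lemma \ref{lemma:one-factor}
and (\ref{eq:quotient}) give
$$d(G)\left(\log 2-\frac{1+\log(2p)}{2p}\right)\leq n\log 2.$$
The expression in parentheses is increasing in $p$ and positive for $p=2$, so (1) follows.

If $d(G)>n$, then $G$ has a quotient $Q\simeq(\ZZ/p)^{n+1}$. For $p$ as in (2),
Lemma \ref{lemma:examples} and Lemma \ref{lemma:numerical} with $L=1$ contradict
(\ref{eq:quotient}). If $[G:G^p]>p^n$, then $G$ has a quotient $Q$ of exponent $p$ and order
$p^{n+1}$, because a finite $p$-group has normal subgroups of every order dividing its own.
For $p$ as in (3) the same two lemmas, now with $L=n$, contradict (\ref{eq:quotient}).

\section{Proof of Theorems \ref{thm:main} and \ref{thm:exponent}}
\label{s:main}

\subsection{Basic idea of the proof: shallow pairs are close}
A finite quotient $G$ of $\pi_1(M)$ acts on the corresponding covering $X$, and we would like to
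repeat the proof of Theorem \ref{thm:doubling}. The error term in Lemma \ref{lemma:midpoints}
depends on the distance $|xy|$, and the diameter of $X$ is not bounded in terms of that of $M$
and the dimension, since $p$ may be arbitrarily large.

This is harmless, because the weight $z^{\delta(x,y)}$ favours pairs of small depth and such
pairs are close to each other. In the proof of Theorem \ref{thm:main} we take $z=e^{-1/(n+1)}$.
The depths which matter are then of order $n^2$, whatever the value of $p$, and so the distances
which matter are at most of order $n^2\diam(M)$.

\subsection{Details of the proof}
In the next two lemmas $X$ and $G$ are as in Subsection \ref{ss:depth}, $n=\dim X\geq 2$, and
$D$ is the diameter of $X/G$. Thus every orbit meets every closed ball of radius $D$.

\begin{lemma}
\label{lemma:length}
For all $x,y\in X$ we have $|xy|\leq(2\delta(x,y)+1)D$.
\end{lemma}
\begin{proof}
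The set $T=\{g\in G\mid|x\,gx|\leq 2D\}$ generates $G$. To see this, cut a path from $x$ to $gx$
into arcs of length at most $\epsilon$, and move each interior division point by at most $D$ to a
point of the orbit of $x$. This writes $g$ as a product of elements which displace $x$ by at most
$2D+\epsilon$. Since $G$ is finite, they belong to $T$ if $\epsilon$ is small.

It follows that $\FF_p[G]$ is spanned by the monomials in the elements $t-1$, $t\in T$. Let
$k=\delta(x,y)$. The monomials of length greater than $k$ lie in $J^{k+1}$. So the set $W$ of
products of at most $k$ elements of $T$, including the empty product, satisfies
$\Span W+J^{k+1}=\FF_p[G]$. Choose $g_0\in G$ with $|x\,g_0y|\leq D$. Multiplying on the right
by $g_0$ we obtain
$$\Span(Wg_0)+J^{k+1}=\FF_p[G].$$
For $w\in W$ we have $|x\,wg_0y|\leq|x\,wx|+|x\,g_0y|\leq(2k+1)D$. If $|xy|>(2k+1)D$, then
$Wg_0\subseteq S(x,y)$, and hence $1\in\Span S(x,y)+J^{k+1}$. This contradicts the definition
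of $k$.
\end{proof}

For a nonzero polynomial $H(z)=\sum h_kz^k$ with nonnegative coefficients and for $z>0$, let
$$\mu_H(z)=\frac{1}{H(z)}\sum_k\left(k+\tfrac12\right)^2h_kz^k.$$

\begin{lemma}
\label{lemma:almost-doubling}
Suppose that $\Ric\cdot D^2\geq-\eta$, where $\eta\geq 0$, and let $H=H_G$. For all $0<z<1$,
$$\log\frac{H(z)}{H(z^2)}\leq n\log 2+\frac{\eta}{2}\,\mu_H(z).$$
\end{lemma}
\begin{proof}
Define $\kappa\geq 0$ by $(n-1)\kappa^2D^2=\eta$, and let
$\omega(x,y)=\cosh^{1-n}(\kappa|xy|/2)$. Multiply (\ref{eq:halves}) by the symmetric function
$\omega$ and integrate. Applying Lemma \ref{lemma:midpoints} to each of the two terms as before,
we get
$$\int_X\int_X\omega(x,y)\,z^{\delta(x,y)}\,dx\,dy\leq 2^n\int_X\int_Xz^{2\delta(x,y)}\,dx\,dy.$$
By Lemma \ref{lemma:length} and the inequality $\cosh u\leq e^{u^2/2}$,
$$\omega(x,y)\geq\exp\left(-\frac{\eta}{2}\left(\delta(x,y)+\tfrac12\right)^2\right).$$
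So Lemma \ref{lemma:distribution} gives
$$\sum_kh_kz^k\exp\left(-\frac{\eta}{2}\left(k+\tfrac12\right)^2\right)\leq 2^nH(z^2).$$
By Jensen's inequality for the probability weights $h_kz^k/H(z)$, the left hand side is at least
$H(z)\exp(-\eta\mu_H(z)/2)$.
\end{proof}

\subsubsection{Proof of the theorems}
Let $r=n+1$. We argue by contradiction, and treat the two theorems together.

If Theorem \ref{thm:main} fails, then $\pi_1(M)$ has a quotient $G\simeq(\ZZ/q)^r$ for some prime
power $q\geq r\log(10r)$; the first statement of the theorem is the case $q=p$. In this case we
set $L=1$. If Theorem \ref{thm:exponent} fails, then $\pi_1(M)$ has a finite quotient of exponent
$p$ and order greater than $p^n$, and hence a quotient $G$ of exponent $p$ and order exactly
$p^r$. In this case we set $L=n$ and $q=p$.

In both cases $q\geq rL\log(10r)$, and the curvature hypothesis reads
$$\Ric\cdot\diam(M)^2\geq-\eta,\qquad\eta=\frac{1}{16r^4L^2}.$$
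By Lemma \ref{lemma:examples} the polynomial $H=H_G$ satisfies the hypothesis of
Lemma \ref{lemma:numerical}. Let $X\to M$ be the Riemannian covering with deck group $G$. Then
$X$ is closed and connected, $G$ acts on it effectively by isometries, and $X/G=M$.
Lemmas \ref{lemma:numerical} and \ref{lemma:almost-doubling}, applied at $z=e^{-1/(rL)}$, give
$$n\log 2+0.09\leq\log\frac{H(z)}{H(z^2)}\leq n\log 2+\frac{\eta}{2}\cdot\frac94r^4L^2
=n\log 2+\frac{9}{128}.$$
Since $9/128<0.09$, this is a contradiction, and both theorems are proved.

\subsubsection{Proof of Corollary \ref{cor:homology}}
Let $q_0=(n+1)\log(10n+10)$. Write $H_1(M;\ZZ)$ as a direct sum of infinite cyclic groups and
cyclic groups of prime power order. Let $B$ be the sum of those summands which are infinite or
have order at least $q_0$. The other summands are killed by $m$, so $m\cdot H_1(M;\ZZ)=mB$.

Given a prime $p$, let $q$ be the smallest power of $p$ with $q\geq q_0$. Every summand of $B$
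which is infinite or a $p$-group maps onto $\ZZ/q$. By Theorem \ref{thm:main} there are at most
$n$ such summands. As this holds for every $p$, the group $B$ can be generated by $n$ elements,
and so can its quotient $mB$.

\section{Jennings polynomials}
\label{s:Jennings}

This section contains the algebraic and numerical lemmas quoted in Sections \ref{s:nonnegative}
and \ref{s:main}.

\subsection{Jennings's formula}
For a finite $p$-group $G$ define subgroups $G=G_1\supseteq G_2\supseteq\cdots$ by
$$G_j=[G_{j-1},G]\,(G_{\lceil j/p\rceil})^p\qquad(j\geq 2).$$
Jennings's theorem (\cite{J}; see also \cite[Chapters 11 and 12]{DDMS}) states that this series
reaches $\{1\}$, that each $G_j/G_{j+1}$ is elementary abelian, say of order $p^{d_j}$, and that
\begin{equation}
\label{eq:Jennings}
H_G(z)=\prod_{j\geq 1}P_p(z^j)^{d_j}.
\end{equation}
We will also use the identity
\begin{equation}
\label{eq:ratio}
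\frac{P_q(z)}{P_q(z^2)}=\frac{1+z}{1+z^q},
\end{equation}
which follows from $P_q(z)=(1-z^q)/(1-z)$.

\begin{lemma}
\label{lemma:quotients}
If $Q$ is a quotient of a finite $p$-group $G$, then for all $0<z<1$
$$\frac{H_Q(z)}{H_Q(z^2)}\leq\frac{H_G(z)}{H_G(z^2)}.$$
\end{lemma}
\begin{proof}
By induction on $j$, the projection maps $G_j$ onto $Q_j$. Hence $d_j(Q)\leq d_j(G)$ for all
$j$. By (\ref{eq:Jennings}) and (\ref{eq:ratio}),
$$\frac{H_G(z)}{H_G(z^2)}=\prod_{j\geq 1}\left(\frac{1+z^j}{1+z^{pj}}\right)^{d_j(G)},$$
and similarly for $Q$. Each fraction in this product is at least $1$.
\end{proof}

\begin{lemma}
\label{lemma:examples}
\begin{enumerate}
\item If $q$ is a power of $p$ and $G\simeq(\ZZ/q)^r$, then $H_G(z)=P_q(z)^r$.
\item If $G$ has exponent $p$ and order $p^{n+1}$, where $n\geq 1$, then
$H_G(z)=\prod_{i=1}^{n+1}P_p(z^{j_i})$ for some integers $1\leq j_i\leq n$.
\end{enumerate}
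\end{lemma}
\begin{proof}
In (1) we have $\FF_p[G]=\FF_p[t_1,\dots,t_r]/(t_1^q,\dots,t_r^q)$, and $J$ is generated by
$t_1,\dots,t_r$. In (2) the series $G_j$ is the lower central series. A group of order $p^{n+1}$
has nilpotency class at most $n$, so $d_j=0$ for $j>n$, and $\sum d_j=n+1$. Now apply
(\ref{eq:Jennings}).
\end{proof}

\subsection{Numerical estimates}

\begin{lemma}
\label{lemma:one-factor}
For every integer $q\geq 2$ and every $s>0$,
$$\log\frac{P_q(e^{-s})}{P_q(e^{-2s})}\geq\log 2-\frac s2-e^{-qs}.$$
\end{lemma}
\begin{proof}
Combine (\ref{eq:ratio}) with $1+e^{-s}\geq 2e^{-s/2}$ and $\log(1+u)\leq u$.
\end{proof}

\begin{lemma}
\label{lemma:numerical}
Let $n\geq 2$, $L\geq 1$ and $q$ be integers, let $r=n+1$, and assume that $q\geq rL\log(10r)$.
Let
$$H(z)=\prod_{i=1}^rP_q(z^{j_i}),$$
where the $j_i$ are integers with $1\leq j_i\leq L$. Then at $z=e^{-1/(rL)}$ we have
$$\log\frac{H(z)}{H(z^2)}\geq n\log 2+0.09\qquad\text{and}\qquad\mu_H(z)\leq\frac94r^4L^2.$$
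\end{lemma}
\begin{proof}
Let $s=1/(rL)$. Applying Lemma \ref{lemma:one-factor} to each factor we obtain
$$\log\frac{H(z)}{H(z^2)}\geq r\log 2-\frac{rLs}{2}-re^{-qs}\geq r\log 2-\frac12-\frac1{10}.$$
The first inequality follows, since $\log 2>0.69$.

For the second, let $\xi_1,\dots,\xi_r$ be independent random variables, where $\xi_i$ takes the
value $k\in\{0,\dots,q-1\}$ with probability proportional to $u_i^k$, and $u_i=e^{-j_is}$. Then
$\mu_H(z)$ is the expectation of $(\frac12+\sum j_i\xi_i)^2$. The variable $\xi_i$ is a geometric
variable conditioned to be smaller than $q$, so its second moment is at most that of the
geometric variable, namely
$$\frac{u_i(1+u_i)}{(1-u_i)^2}=\frac{1+u_i}{4\sinh^2(j_is/2)}\leq\frac{2}{(j_is)^2}.$$
Thus $j_i\xi_i$ has $L^2$ norm at most $\sqrt2/s$, and the triangle inequality gives
$$\mu_H(z)^{1/2}\leq\frac12+\frac{\sqrt2\,r}{s}=\frac12+\sqrt2\,r^2L\leq\frac32r^2L,$$
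where in the last step we used $r\geq 3$.
\end{proof}

\end{document}
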